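\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Knots and shellability in abstract Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accessible posets of du Cloux are those built from a point by two operations that imitate multiplication by a simple reflection. They include all Bruhat intervals in Coxeter groups and all Bruhat intervals of twisted involutions, and their order complexes are PL spheres. We show that these spheres need not be shellable. More precisely, every knot group is the group of a cycle with two edges in some accessible $3$-sphere. It follows that in each dimension $d\geq 3$, no fixed number of barycentric subdivisions makes all accessible $d$-spheres shellable. Hultman raised two problems about the Bruhat order on twisted involutions: whether its intervals are shellable, and whether they exhaust the accessible posets. Our results show that at least one of these has a negative answer.
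\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(W,S)$ be a Coxeter system. If $s\in S$ is a right descent of $y \in W$, then $z\mapsto zs$ pairs up the elements of the Bruhat interval $[1,y]$. Many properties of the Bruhat order are proved by induction using nothing but this pairing. The following notion, due to Brenti \cite{Brenti}, records what such arguments need. We write $\lessdot$ for the covering relation in a poset.

\begin{definition}
A \emph{special matching} of a poset $R$ is an involution $M:R\to R$ such that
\begin{enumerate}
\item[(a)] for each $u \in R$, either $u\lessdot M(u)$ or $M(u)\lessdot u$, and
\item[(b)] if $u\lessdot v$ and $M(u)\neq v$ then $M(u)<M(v)$.
\end{enumerate}
\end{definition}

Suppose $x\leq y$ in $W$ and $s$ is a descent of neither element. The passages from $[x,y]$ to $[x,ys]$ and to $[xs,ys]$ are the models for du Cloux's operations of \emph{extension} and \emph{shift} \cite{duCloux}. He describes these using labellings by signs. For Eulerian posets, the relevant labellings are equivalent to special matchings (see \cite[\S4]{Hultman}), and we use the latter language.

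\begin{definition}\label{acc-def}
The class of \emph{accessible posets} is the smallest class, closed under isomorphism, that contains the one-element poset and has the following property. If $R$ is an Eulerian poset with a special matching $M$ and $P=[\zero,M(\one)]$ is accessible, then so are $R$ and $[M(\zero),\one]$. We call $R$ an \emph{extension} of $P$ and $[M(\zero),\one]$ a \emph{shift} of $P$.
\end{definition}

\begin{example}\label{pyr-ex}
Let $\mathbf{2}$ be the chain $0<1$. If $P$ is accessible, then so is its \emph{pyramid} $P\times\mathbf{2}$, which has the special matching $(z,i)\mapsto(z,1-i)$. In particular, all Boolean lattices are accessible.
\end{example}

Every Bruhat interval in $W$ is accessible. More generally, let $*$ be an involutive automorphism of $(W,S)$ and let $\cI_*=\{w\in W : w^{-1}=w^*\}$ be the set of \emph{twisted involutions}. Hultman \cite{Hultman} showed that every interval in the Bruhat order on $\cI_*$ is accessible.

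By work of Dyer \cite{DyerThesis}, du Cloux \cite{duCloux}, and Reading \cite{Reading}, the proper part of an accessible poset triangulates a PL sphere. For intervals in $W$, Bj\"orner and Wachs \cite{BW} proved the stronger statement that this triangulation is shellable. Incitti \cite{Incitti1,Incitti2} proved that the involutions in the classical Weyl groups form EL-shellable posets, and conjectured the same for intervals of involutions in any Coxeter group. After deducing from accessibility that all open intervals in $\cI_*$ are PL spheres, Hultman \cite[\S4]{Hultman} left two problems open:
\begin{enumerate}
\item[(H1)] Is every interval in the Bruhat order on $\cI_*$ shellable?
\item[(H2)] Is every accessible poset isomorphic to such an interval, for some $(W,S)$ and $*$?
\end{enumerate}
The motivation for (H2) is that the smallest accessible posets that are not Bruhat intervals, the \emph{Dyer obstructions} of \cite{duCloux}, are the two posets $\cI_*$ of type $A_3$.

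This paper is about the question that joins these problems: is every accessible poset shellable? An affirmative answer would settle (H1), and would follow from affirmative answers to both (H1) and (H2).

\subsection{Results}

We show that the answer is negative in a strong sense. An accessible poset of rank $5$ describes a regular cell decomposition of the $3$-sphere. Our main construction, given as Theorem~\ref{knot-thm}, puts an arbitrarily complicated knot on just two of its edges.

\begin{theorem*}
For each knot $\cK\subset S^3$, some accessible poset of rank $5$ has a cycle with two edges whose complement is homotopy equivalent to $S^3\setminus\cK$.
\end{theorem*}

Short cycles with complicated knot groups obstruct shellability. This idea is due to Lickorish \cite{Lickorish}, and was developed further in \cite{BZ,HZ}. Our contribution is to produce such cycles using only extensions and shifts. Write $\Delta(P)$ for the order complex of the proper part of $P$ and $\sd$ for barycentric subdivision. We prove the following as Theorem~\ref{main-thm}.

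\begin{theorem*}
For all integers $n\geq5$ and $r\geq0$ there is an accessible poset $P$ of rank $n$ such that $\sd^r\Delta(P)$ is not shellable.
\end{theorem*}

The bound on $n$ is optimal, as spheres of dimension at most two are shellable. The poset must also depend on $r$, since Adiprasito and Benedetti \cite{AB} have shown that each PL sphere becomes shellable after finitely many barycentric subdivisions.

One consequence is that the theorem of Dyer, du Cloux, and Reading has no analogue for shellability; see Corollary~\ref{ext-cor}. Another is the following, restated as Corollary~\ref{hultman-cor}.

\begin{corollary*}
At least one of (H1) and (H2) has a negative answer.
\end{corollary*}

We do not determine which one, and our results neither prove nor disprove Incitti's conjecture. They do show that it cannot be deduced from accessibility alone.

Section~\ref{prelim-sect} reviews the topology that we need. In Section~\ref{cut-sect} we describe a family of shifts that cut off a vertex of a cell complex. We use these in Section~\ref{knot-sect}, first to create a knot and then to shorten it. Section~\ref{shell-sect} contains the applications to shellability.

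\section{Preliminaries}\label{prelim-sect}

All posets in this paper are finite. Suppose $P$ is graded, with least element $\zero$, greatest element $\one$, and rank function $\rk$. The \emph{rank} of $P$ is $\rk(\one)$ and its \emph{proper part} is $\overline P=P\setminus\{\zero,\one\}$. For $X\subset P$ let
\[\chi(X)=\sum_{z\in X}(-1)^{\rk(z)}.\]
The poset $P$ is \emph{Eulerian} if $\chi([u,v])=0$ whenever $u<v$. In this case each interval of length two has exactly two middle elements.

A pure simplicial complex is \emph{shellable} if its facets have an ordering $\sigma_1,\sigma_2,\dots$ such that whenever $i<j$, the face $\sigma_i\cap\sigma_j$ lies in a codimension one face of the form $\sigma_k\cap\sigma_j$ with $k<j$. Links in shellable complexes are shellable. We say that $P$ is shellable if $\Delta(P)$ is.

The next result appears in this form as \cite[Theorem 4.2]{Hultman}.

\begin{theorem}[See \cite{duCloux,DyerThesis,Reading}]\label{pl-thm}
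Let $R$ be an Eulerian poset with a special matching $M$. If $\Delta([\zero,M(\one)])$ is a PL sphere, then so is $\Delta(R)$.
\end{theorem}

Links in PL spheres are PL spheres, so by induction every open interval in an accessible poset $P$ is a PL sphere. If $P$ has rank $n \geq 2$, then $\overline P$ is therefore the face poset of a regular cell decomposition of the $(n-2)$-sphere \cite{Bjorner}. We denote this complex by $|P|$. Its closed cells are PL balls and its barycentric subdivision is $\Delta(P)$.

An element of rank $k+1$ is called a \emph{cell of dimension $k$}, and the elements below it are its \emph{faces}. It is convenient to count $\one$ as a cell of dimension $n-1$ with boundary $|P|$. \emph{Vertices} and \emph{edges} are the cells of dimensions $0$ and $1$. Two edges may have the same pair of endpoints. All \emph{paths} and \emph{cycles} consist of vertices and edges and are simple, so a cycle has at least two edges. Any two vertices of a cell are joined by a path made of faces of that cell.

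We need two standard facts about complements.

\begin{lemma}\label{comp-lem}
Let $P$ be accessible and let $L$ be a subcomplex of $|P|$.
\begin{enumerate}
\item[(a)] The space $|P|\setminus L$ deformation retracts onto the order complex of the poset of cells in $\overline P$ that are not in $L$.
\item[(b)] If the polyhedron $L$ collapses onto a subcomplex $K$, then $|P|\setminus L$ and $|P|\setminus K$ are homotopy equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $L$ and the given order complex are the induced subcomplexes of $\Delta(P)$ on complementary sets of vertices. In part (b), a regular neighborhood $N$ of $L$ in the closed PL manifold $|P|$ is also a regular neighborhood of $K$ \cite[Chapter 3]{RS}. Both spaces deformation retract onto the closure of $|P|\setminus N$.
\end{proof}

\section{Cutting off a vertex}\label{cut-sect}

Throughout this section $P$ is an Eulerian poset of rank at least $3$. Fix a vertex $x$ and a possibly empty set $E$ of edges containing $x$. For $e\in E$, let $p_e$ be the other vertex of $e$. We assume that the vertices $p_e$ are distinct. Define
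\[
D=\{\zero,x\}\cup E\cup\{p_e : e\in E\}\qquad\text{and}\qquad A=P\setminus(\{x\}\cup E),
\]
and note that $D$ is an order ideal of $P$.

We attach an element $z'$ to each $z\in A$. Set $\zero'=x$ and $p_e'=e$ for $e\in E$, and let $z'$ be a new symbol when $z\in P\setminus D$. Let $R$ be the union of $P$ and the new symbols, so that
\[R=A\sqcup\{z' : z\in A\}.\]
Extend the order on $P$ to $R$ by declaring that no new symbol lies below an element of $P$ and that
\begin{equation}\label{order-eq}
\{u\in R : u\leq z'\}=[\zero,z]\cup\{u' : u\in A\text{ and }u\leq z\}
\end{equation}
for $z\in P\setminus D$. The same identity already holds for $z=\zero$ and $z=p_e$, so it holds for all $z\in A$. This makes the relation transitive. It is antisymmetric because strict relations increase rank when we set $\rk(z')=\rk(z)+1$. From \eqref{order-eq} we have
\begin{equation}\label{equiv-eq}
u\leq z\quad\Leftrightarrow\quad u\leq z'\quad\Leftrightarrow\quad u'\leq z'\qquad\text{for }u,z\in A.
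\end{equation}

The following lemma is an instance of du Cloux's extension construction; compare also \cite[\S5]{Reading} and \cite[\S4]{CM}. We include the verification.

\begin{lemma}\label{ext-lem}
The poset $R$ is Eulerian with greatest element $\one'$. The involution $M$ interchanging $z$ and $z'$ for each $z\in A$ is a special matching of $R$, and $[\zero,M(\one')]=P$.
\end{lemma}

\begin{proof}
We first claim that if $u<z$ both lie in $A$, then $u\leq v\lessdot z$ for some $v\in A$. This is clear unless $z$ has rank $2$ or $3$. If $z$ has rank $2$, then it has a vertex other than $x$, and the claim follows. If $z$ has rank $3$, then either $u$ is an edge or $u$ lies weakly below a vertex $p\neq x$ of $z$. Two edges of $z$ contain $p$, and at most one of them is in $E$. This proves the claim.

By the claim and \eqref{order-eq}, the elements covered by $z'$ are $z$ and the elements $v'$ with $v\in A$ and $v\lessdot z$. Hence $R$ is graded and $z\lessdot z'$ for all $z \in A$.

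Now let $u\lessdot v$ in $R$ with $M(u)\neq v$. By the description of covers just given, it cannot happen that $u\in A$ and $v\notin A$. If $u$ and $v$ are both in $A$ or both outside $A$, then $M(u)<M(v)$ by \eqref{equiv-eq}. If $u\notin A$ and $v\in A$, then $M(u)<u<v<M(v)$. Thus $M$ is a special matching.

It remains to show that $\chi$ vanishes on each nontrivial interval. This is known for intervals inside $P$, so let the top element be $z'$ with $z\in A$. If $u\in A$ and $u \leq z$, then $M$ preserves $[u,z']$ by \eqref{equiv-eq}, so $\chi([u,z'])=0$. The other intervals to consider are
\[
[u',z']=\{v' : v\in A\cap[u,z]\}\sqcup(A\cap[u',z])
\]
where $u\in A$ and $u<z$. Here $[u',z]$ is empty if $u'\not\leq z$. An element of $\{x\}\cup E$ lies above $u$ if and only if it lies weakly above $u'$, so $[u,z]\setminus A=[u',z]\setminus A$. Therefore
\[
\chi([u',z'])=-\chi(A\cap[u,z])+\chi(A\cap[u',z])=-\chi([u,z])+\chi([u',z]).
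\]
Both terms on the right are zero since $z\notin\{u,u'\}$.
\end{proof}

\begin{definition}
We say that the shift $Q=[x,\one']\subset R$ is obtained from $P$ by \emph{cutting at $x$ through $E$}.
\end{definition}

Each $z\in P$ with $z\geq x$ is also an element of $Q$. We write $z^\circ$ when we view it this way, and we set $F=\one^\circ$. The other elements of $Q$ are the new symbols. The next statement is immediate from Lemma~\ref{ext-lem} together with \eqref{order-eq} and \eqref{equiv-eq}.

\begin{proposition}\label{cut-prop}
If $P$ is accessible, then $Q$ is accessible of the same rank. Moreover:
\begin{enumerate}
\item[(a)] The map $z\mapsto z'$ is an order embedding $A\to Q$ that preserves dimension.
\item[(b)] The map $z\mapsto z^\circ$ is an isomorphism from $[x,\one]$ onto the poset of faces of $F$, and it lowers dimension by one. We have $e^\circ=p_e'$ for $e\in E$, and $z^\circ<z'$ for $z\in A$ with $z>x$.
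\item[(c)] The elements of $Q$ that are not faces of $F$ are the elements $z'$ with $z\in P\setminus D$.
\item[(d)] If $z\in P$ and $z\not\geq x$, then the faces of $z'$ are the elements $u'$ with $u\leq z$.
\end{enumerate}
\end{proposition}

We call $z'$ the \emph{descendant} of $z\in A$, and use the same word after several cuts. Cells of dimension at least two always have descendants.

When $E=\varnothing$, the complex $|Q|$ is the usual truncation of $|P|$ at $x$. The new facet is $F$, the cell $z'$ is what remains of $z$, and $z^\circ$ is the cross-section of $z$. In general $|Q|$ is formed from this truncation by contracting what remains of each $e\in E$. One should picture the cut as passing through the vertices $p_e$.

\begin{example}\label{prism-ex}
Cutting an $m$-gon with $E=\varnothing$ gives an $(m+1)$-gon. The triangle is a Boolean lattice, so every polygon is accessible. Next, let $P$ be accessible of rank $4$. Cutting $P\times\mathbf{2}$ at its apex $(\zero,1)$ with $E=\varnothing$ gives the \emph{prism} over $P$, which is therefore accessible. Its cell complex is the $3$-sphere formed from $|P|\times[0,1]$, with the product cell structure, by attaching a $3$-cell to each end.
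\end{example}

\section{Knots in accessible spheres}\label{knot-sect}

\subsection{Creating a knot}

We begin by finding every knot in some accessible $3$-sphere, with no control over its number of edges.

\begin{lemma}\label{hex-lem}
Every finite patch of the hexagonal tiling of the plane is a subcomplex of $|P|$ for some accessible poset $P$ of rank $4$.
\end{lemma}

\begin{proof}
Start with the pyramid over an $m$-gon $T$, where $m\geq3$. We keep the name $T$ for the descendants of this $2$-cell. A \emph{round} consists of cutting at the vertices of $T$ one after another in cyclic order. Each cut is made through those edges of $T$ at the current vertex whose other endpoint was created earlier in the same round. The effect of a round is to remove each corner of $T$ by a cut through the midpoints of the two adjacent edges of $T$.

After a round, $T$ is again an $m$-gon, and its edges are shared with the $m$ new $2$-cells. Name the $2$-cells created in round $j$ as $f^j_i$, where $i\in\frac j2+\ZZ$ is read modulo $m$, and name the sides of the original pyramid as $f^0_i$. We can choose the indices so that after round $j \geq 1$, the vertices of $T$ have degree four and are surrounded in order by
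\[T,\quad f^j_{i-1/2},\quad f^{j-1}_{i},\quad f^j_{i+1/2}.\]
Cutting at this vertex in the next round creates the quadrilateral $f^{j+1}_i$, which shares an edge with each of these four cells. Its two vertices outside $T$ have degree three and are never affected again.

Thus for $j\geq2$, the cell $f^j_i$ is created as a quadrilateral, becomes a pentagon in round $j+1$, and becomes a hexagon disjoint from $T$ in round $j+2$. From then on its vertices all have degree three, and its neighbors are
\[f^{j-2}_i,\quad f^{j-1}_{i+1/2},\quad f^{j+1}_{i+1/2},\quad f^{j+2}_i,\quad f^{j+1}_{i-1/2},\quad f^{j-1}_{i-1/2}\]
in cyclic order. These hexagons tile a cylinder. It contains the given patch once $m$ and the number of rounds are large enough.
\end{proof}

\begin{proposition}\label{long-prop}
For each knot $\cK\subset S^3$ there is an accessible poset $Q$ of rank $5$ such that $|Q|$ has a cycle of the same knot type as $\cK$.
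\end{proposition}

\begin{proof}
The knot $\cK$ has a \emph{grid diagram} \cite{Cromwell}. This is a diagram made of horizontal and vertical segments along distinct lines of the square grid, in which the vertical strand is on top at every crossing.

Draw the hexagonal tiling as a brick wall. Its vertex set is $\ZZ^2$, it has all horizontal unit edges, and it has the vertical edge from $(i,j)$ to $(i,j+1)$ when $i+j$ is even. Contracting each edge from $(2i,j)$ to $(2i+1,j)$ turns the wall into the square grid. Each segment of the diagram therefore lifts to a path in the wall, by inserting contracted edges where necessary. Use Lemma~\ref{hex-lem} to choose an accessible poset $P$ of rank $4$ such that $|P|$ contains a rectangular piece of the wall that includes all of these paths. Let $Q$ be the prism over $P$.

Place the lifts of the horizontal segments in $|P|\times\{0\}$ and those of the vertical segments in $|P|\times\{1\}$. At each corner of the diagram, join the two lifts by an edge $\{v\}\times[0,1]$, preceded if necessary by the contracted edge at that corner. The result is a cycle in $|Q|$. Its projection to $|P|$ has self-intersections only over the crossings of the diagram, where the upper strand passes from one side of the lower strand to the other. After a small perturbation this projection is isotopic to the grid diagram, so the cycle has the knot type of $\cK$.
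\end{proof}

\subsection{Shortening a knot}

In this subsection all posets have rank $5$. If $K$ is a cycle in $|P|$, then we refer to the homotopy type of $|P|\setminus K$ as the \emph{type} of $K$. Cutting through two consecutive edges of a cycle lets us reroute it along any path in the new facet.

\begin{lemma}\label{reroute-lem}
Let $P$ be accessible and let $K$ be a cycle in $|P|$ with at least three edges. Suppose $e_1$ and $e_2$ are consecutive edges of $K$, joining $p$ to $x$ and $x$ to $q$. Let $\beta$ be the path from $q$ to $p$ formed by the other edges of $K$, and let $Q$ be obtained by cutting at $x$ through $\{e_1,e_2\}$. If $\sigma$ is any path from $p'$ to $q'$ made of faces of the new facet $F$, then $\beta'\cup\sigma$ is a cycle in $|Q|$ of the same type as $K$.
\end{lemma}

\begin{proof}
The cut is defined because $p\neq q$. No cell of $\beta$ contains $x$, so by Proposition~\ref{cut-prop}(d) the descendants of these cells form a path $\beta'$ from $q'$ to $p'$. By parts (b) and (c) of the same result, this path meets the closed cell $F$ exactly in its two endpoints. Hence $\beta'\cup\sigma$ is a cycle.

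Let $L$ be the union of $\beta'$ and the closed cell $F$. Every element of $D\setminus\{\zero\}$ belongs to $K$. By Proposition~\ref{cut-prop}(a) and (c), the map $z\mapsto z'$ is therefore an isomorphism from the poset of cells of $|P|$ not in $K$ to the poset of cells of $|Q|$ not in $L$. Lemma~\ref{comp-lem}(a) shows that $|P|\setminus K$ is homotopy equivalent to $|Q|\setminus L$.

The closed cell $F$ is a PL $3$-ball and $\sigma$ is an arc in its boundary. This ball collapses onto a disc neighborhood of $\sigma$ in its boundary, and then onto $\sigma$. Since $\beta'$ meets $F$ only inside $\sigma$, it follows that $L$ collapses onto $\beta'\cup\sigma$. Now apply Lemma~\ref{comp-lem}(b).
\end{proof}

A single rerouting may make the cycle longer. However, the new path can be chosen inside a cell of smaller dimension than the old one, and this is enough for an induction.

\begin{lemma}\label{short-lem}
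Let $P$ be accessible. Suppose $K=\alpha\cup\pi$ is a cycle in $|P|$, where $\alpha$ and $\pi$ are paths with at least one edge each that meet only in their endpoints. Assume that $\pi$ is made of faces of a cell $c$, where we allow $c=\one$. Then some sequence of cuts transforms $P$ into a poset $Q$ with the following properties:
\begin{enumerate}
\item[(a)] The cell $c$ has a descendant $\tilde c$ in $Q$, and the cells of $\alpha$ have descendants forming a path $\tilde\alpha$.
\item[(b)] There is an edge $e\leq\tilde c$ such that $\tilde\alpha\cup e$ is a cycle of the same type as $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the dimension of $c$ and let $v_0,v_1,\dots,v_m$ be the vertices of $\pi$ in order. We use induction on $k$, and for fixed $k$, induction on $m$. If $m=1$, as is forced when $k=1$, then no cuts are needed.

Assume $m\geq2$, so that $k\geq2$ and $K$ has at least three edges. Let $e_1$ and $e_2$ be the first two edges of $\pi$, and let $\rho$ be the rest of $\pi$. Thus $\rho$ runs from $v_2$ to $v_m$ and is a single vertex if $m=2$. Cut at $v_1$ through $\{e_1,e_2\}$. By Proposition~\ref{cut-prop}(b), the cell $c^\circ$ has dimension $k-1$, is a face of both $F$ and $c'$, and contains the vertices $e_1^\circ=v_0'$ and $e_2^\circ=v_2'$. Choose a path $\sigma$ from $v_0'$ to $v_2'$ made of faces of $c^\circ$. By Lemma~\ref{reroute-lem},
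\[K_1=(\alpha'\cup\rho')\cup\sigma\]
is a cycle of the same type as $K$.

Apply the inductive hypothesis to $K_1$, with $\alpha'\cup\rho'$, $\sigma$, and $c^\circ$ in the roles of $\alpha$, $\pi$, and $c$. Write $\alpha''$, $\rho''$, and $c''$ for the descendants of $\alpha'$, $\rho'$, and $c'$ after the resulting cuts. We obtain an edge $f$, below the descendant of $c^\circ$, such that
\[K_2=\alpha''\cup(f\cup\rho'')\]
is a cycle of the same type as $K$. Taking descendants preserves order, so both $f$ and the cells of $\rho''$ are faces of $c''$. This cell has dimension $k$, and the path $f\cup\rho''$ has $m-1$ edges. The lemma follows on applying the inductive hypothesis to $K_2$.
\end{proof}

\begin{theorem}\label{knot-thm}
For each knot $\cK\subset S^3$ there is an accessible poset $Q$ of rank $5$ and a cycle $K$ with two edges in $|Q|$ such that $|Q|\setminus K$ is homotopy equivalent to $S^3\setminus\cK$.
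\end{theorem}

\begin{proof}
Take the cycle provided by Proposition~\ref{long-prop}. Let $\alpha$ be one of its edges, let $\pi$ be the rest, and apply Lemma~\ref{short-lem} with $c=\one$. The resulting poset is accessible by Proposition~\ref{cut-prop}.
\end{proof}

\section{Obstructions to shellability}\label{shell-sect}

The following lemma is due to Lickorish. We give a short proof of the case that we need.

\begin{lemma}[Lickorish \cite{Lickorish}]\label{lick-lem}
Let $\Sigma$ be a shellable triangulation of the $3$-sphere and let $K$ be a cycle in $\Sigma$ with $m$ edges. Then $\pi_1(\Sigma\setminus K)$ can be generated by $m$ elements.
\end{lemma}

\begin{proof}
The complement of $K$ deformation retracts onto the union of the cells dual to the simplices not in $K$. The $1$-skeleton of this complex is the dual graph of $\Sigma$, and its $2$-cells correspond to the edges not in $K$.

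Let $\sigma_1,\sigma_2,\dots$ be a shelling. \emph{Assign} each triangle to the later of the two tetrahedra containing it. For each $j\geq2$, choose a triangle $\tau_j$ assigned to $\sigma_j$. These triangles give a spanning tree of the dual graph. Hence $\pi_1(\Sigma\setminus K)$ has one generator for each of the remaining triangles, and one relation for each edge not in $K$.

Suppose $\tau\neq\tau_j$ is assigned to $\sigma_j$, and let $e(\tau)$ be the edge $\tau\cap\tau_j$. The tetrahedra containing this edge are arranged in a circle. By the definition of a shelling, those preceding $\sigma_j$ form an arc of the circle. This arc contains both neighbors of $\sigma_j$, so $\sigma_j$ is the last tetrahedron containing $e(\tau)$.

Two things follow. First, $e(\tau)$ determines $j$ and then $\tau$. Second, every triangle containing $e(\tau)$, apart from $\tau$ and $\tau_j$, is assigned to a tetrahedron preceding $\sigma_j$. When $e(\tau)$ is not in $K$, its relation therefore expresses the generator $\tau$ in terms of generators assigned to earlier tetrahedra. By induction on $j$, the group is generated by the triangles $\tau$ with $e(\tau)$ in $K$, and there are at most $m$ of these.
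\end{proof}

\begin{lemma}\label{trefoil-lem}
Any generating set for the group of a connected sum of $t$ trefoils has more than $t/2$ elements.
\end{lemma}

\begin{proof}
A trefoil has $9$ Fox $3$-colorings, counting the constant ones, so a connected sum of $t$ trefoils has $9^t/3^{t-1}=3^{t+1}$. Distinct colorings give distinct homomorphisms from the knot group to the symmetric group $S_3$. A group with $g$ generators has at most $6^g$ such homomorphisms, so $3^{t+1}\leq6^g\leq3^{2g}$.
\end{proof}

\begin{theorem}\label{main-thm}
For all integers $n\geq5$ and $r\geq0$ there is an accessible poset $P$ of rank $n$ such that $\sd^r\Delta(P)$ is not shellable.
\end{theorem}

\begin{proof}
First let $n=5$. Apply Theorem~\ref{knot-thm} to a connected sum of $2^{r+3}$ trefoils, and call the resulting poset $P$. The two-edge cycle in $|P|$ becomes a cycle with $2^{r+2}$ edges in $\sd^r\Delta(P)$. By Lemma~\ref{trefoil-lem}, the fundamental group of its complement needs more than $2^{r+2}$ generators. Lemma~\ref{lick-lem} shows that $\sd^r\Delta(P)$ is not shellable.

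For larger $n$ we take pyramids, which are accessible by Example~\ref{pyr-ex}. The link of the vertex $(\one,0)$ in $\Delta(P\times\mathbf{2})$ is $\Delta(P)$, so its link in $\sd^r\Delta(P\times\mathbf{2})$ is isomorphic to $\sd^r\Delta(P)$. If the latter complex is not shellable, then neither is the former.
\end{proof}

In particular, shellability cannot be substituted for the PL sphere property in Theorem~\ref{pl-thm}.

\begin{corollary}\label{ext-cor}
There is an Eulerian poset $R$ with a special matching $M$ such that $[\zero,M(\one)]$ is shellable and $R$ is not.
\end{corollary}

\begin{proof}
Construct a non-shellable accessible poset from the one-element poset by extensions and shifts. Consider the first step that produces a non-shellable poset, and let $R$ and $M$ be the data used in that step, as in Definition~\ref{acc-def}. Then $[\zero,M(\one)]$ is shellable, while one of $R$ and $[M(\zero),\one]$ is not. Since $\Delta([M(\zero),\one])$ is the link of a vertex in $\Delta(R)$, the poset $R$ is not shellable in either case.
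\end{proof}

\begin{corollary}\label{hultman-cor}
At least one of the following statements holds:
\begin{enumerate}
\item[(a)] Some interval of length $5$ in the Bruhat order on the twisted involutions of a Coxeter group is not shellable.
\item[(b)] Some accessible poset of rank $5$ is not isomorphic to an interval in any such order.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P$ be the poset given by Theorem~\ref{main-thm} for $n=5$ and $r=0$. If $P$ is isomorphic to an interval of twisted involutions then (a) holds, and otherwise (b) holds.
\end{proof}

\begin{remark}
We expect that (b) is true. The posets $\cI_*$ have the further property that every nontrivial principal order ideal admits a special matching; that is, they are \emph{zircons} in the sense of Marietti \cite{Marietti} (see also \cite{AHH}). Our construction does not provide such matchings, and we do not know whether the posets in Theorem~\ref{knot-thm} occur as intervals in zircons.
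\end{remark}

\end{document}
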